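\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title{A short proof of the big bang criterion for\\
consistent root reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fan and Roch determined when the root state of a countable-state Markov
model on nested trees of bounded height can be estimated consistently.
We give a short proof of their theorem in full generality. Both directions
follow by conditioning on the event that finitely many points near the root
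share one state, and the only limit theorem needed is the weak law of large
numbers for independent samples. The same construction yields sharper forms
of their two error bounds.
\end{abstract}

\section{Introduction}

\paragraph{Background}
A standard model in phylogenetics lets a trait evolve as a Markov chain
along the branches of a rooted tree. The {\bf root reconstruction problem}
is to recover the ancestral value of the trait from its values at the
leaves. When the height stays bounded and more and more species are sampled,
one can hope for a {\bf consistent} estimator, whose error probability tends
to zero. The obstacle is that leaves with shared ancestry are dependent.

Gascuel and Steel~\cite{GS10} obtained consistency for finite state spaces
on trees of small \emph{spread}, a measure of the average overlap of two
root-to-leaf paths. Fan and Roch~\cite{FR18} then settled the problem for
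countable state spaces. Apart from a degenerate case, consistency is
possible exactly when the number of lineages grows without bound arbitrarily
close to the root. They named this the {\bf big bang condition}. Their proof
reduces the problem to pairs of root states through two total variation
inequalities, extracts a subtree of small spread, bounds the covariances of
its leaves, and applies Chebyshev's inequality in a weighted norm.

The criterion has since been carried over to continuous traits. Ho and
Dinh~\cite{HD22} treat the Brownian motion and threshold models, and quote
\cite{FR18} for discrete chains. Vu et al.~\cite{VNN23} treat processes for
which some injective function of the state has an affine conditional mean.
In both papers sufficiency is again proved by a covariance computation.

\paragraph{Main results}
We reprove the theorem of Fan and Roch without estimating any correlation.
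The idea is to \emph{fix the number of lineages first, and only then decide
how close to the root they must separate}. Some number $m$ of independent
samples identifies the root state with high probability. The big bang
condition supplies $m$ lineages that have separated by depth $s$, however
small $s$ is. We discard all the others. Once $s$ is much smaller than
$1/m$, a union bound shows that all $m$ lineages are likely to be in the
root state at depth $s$. On that event they give exactly independent and
identically distributed samples.

This argument replaces the spread, the variance bound and the weighted norm.
The reduction to pairs of states is not needed either. The full proof of the
theorem occupies Sections~\ref{sec:imp} and~\ref{sec:con}. Separately, we
use the same samples to improve the error bounds of~\cite{FR18}.

Several ingredients are borrowed. Choosing one leaf below each point of a
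truncation, and prolonging it by simulation, are devices from~\cite{FR18}.
Gascuel and Steel condition on the absence of change along the path shared
by two leaves in order to bound their covariance~\cite[Lemma~3.2]{GS10}, and
Fan and Roch condition on the number of truncation points in the root state
to obtain their error bounds. Our impossibility proof is the one
in~\cite{FR18}, shortened by using a single event in place of total
variation distances.

\paragraph{Organization}
Sections~\ref{sec:defs} and~\ref{sec:results} give the model and the
statements. Necessity is proved in Section~\ref{sec:imp} and sufficiency in
Section~\ref{sec:con}. The error bounds, which are not used in either proof,
are derived in Section~\ref{sec:err}.

\subsection{Basic definitions}
\label{sec:defs}

\paragraph{Markov chains on trees}
A tree $T$ is finite, has root $\rho$ and leaf set $\partial T$, and has
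edges of positive length, which we view as line segments. The \emph{depth}
$\ell_z$ of a point $z$ is its distance from $\rho$.

Let $\mathbf{P}_t=(p_{ij}(t))$ be the transition matrices of a
continuous-time Markov chain on a countable set $\cS$, with a stable and
conservative $Q$-matrix $Q=(q_{ij})$. Put $q_i=-q_{ii}<\infty$, and write
$\bp^i(t)$ for row $i$ of $\mathbf{P}_t$. Let $\cD_i$ be the set of states
$j$ with $p_{ij}(t)>0$ for some $t>0$. As in~\cite{FR18}, we use two
textbook facts (see~\cite{And91}): for every $t>0$,
\begin{equation}\label{eq:facts}
p_{ii}(t)\ge e^{-q_it},
\qquad\text{and}\qquad
p_{ij}(t)>0\ \text{ for all } j\in\cD_i .
\end{equation}

The \emph{$\mathbf{P}_t$-chain on $T$} assigns a state $X_z$ to each point
$z$. It starts from $X_\rho$, runs down each edge according to
$\mathbf{P}_t$, and splits into conditionally independent copies at each
branch point. We write $\P^i$ for its law when $X_\rho=i$, and $\P^\pi$ when
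$X_\rho$ has distribution $\pi$.

\paragraph{Basic setup}
Throughout, $\{T^k\}_{k\ge1}$ is a sequence of trees with
$|\partial T^k|\to\infty$. It is \emph{nested}: each $T^k$ is the union of
the paths from $\rho$ to some of the leaves of $T^{k+1}$. We make the two
standing assumptions of~\cite{FR18}.
\begin{enumerate}
\item[(i)] \emph{(Bounded height)} The supremum $h^*$ of the depths of all
leaves of all the $T^k$ is finite.
\item[(ii)] \emph{(Initial-state identifiability)} For each $t\ge0$, the
rows $\bp^i(t)$, $i\in\cS$, are pairwise distinct.
\end{enumerate}

\paragraph{Root reconstruction}
An estimator on $T^k$ is a map $F_k:\cS^{\partial T^k}\to\cS$. We also write
$F_k$ for its value at the leaf states $X_{\partial T^k}$.

\begin{definition}[Consistency]
The sequence $(F_k)$ is \emph{consistent} for $\pi$ if
$\P^\pi[F_k\neq X_\rho]\to0$ as $k\to\infty$.
\end{definition}

\noindent The \emph{maximum a posteriori estimator} $F_k^*$ maps $y$ to a
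state $j$ that maximizes $\P^\pi[X_\rho=j\mid X_{\partial T^k}=y]$. The
maximum is attained because these numbers sum to one. For $y$ of probability
zero, the value is arbitrary.

\paragraph{Big bang condition}
For $s>0$, the \emph{truncation} $T(s)$ consists of the points of $T$ of
depth at most $s$. Its leaf set $\partial T(s)$ consists of the points of
depth exactly $s$ and the leaves of $T$ of smaller depth. Every path from
$\rho$ to a leaf of $T$ meets $\partial T(s)$ exactly once. The Markov
property therefore takes the following form.
\begin{enumerate}
\item[(M)] Given the states on $T(s)$, the subtrees rooted at the points
$z\in\partial T(s)$ carry independent $\mathbf{P}_t$-chains, started from
the states $X_z$.
\end{enumerate}

\begin{definition}[Big bang condition]
The sequence $\{T^k\}$ satisfies the \emph{big bang condition} if
$\lim_k|\partial T^k(s)|=\infty$ for every $s>0$.
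\end{definition}

\subsection{Statements of main results}
\label{sec:results}

The first statement is Theorem~1 of~\cite{FR18}.

\begin{theorem}[Criterion for consistency]\label{thm:main}
Assume (i) and (ii), and let $\pi$ be any probability distribution on $\cS$.
A consistent sequence of estimators for $\pi$ exists if and only if one or
both of the following hold.
\begin{enumerate}
\item[(a)] \emph{(Downstream disjointness)} The sets $\cD_i$ with $\pi(i)>0$
are pairwise disjoint.
\item[(b)] \emph{(Big bang)} $\{T^k\}$ satisfies the big bang condition.
\end{enumerate}
\end{theorem}

\noindent For the quantitative statement, let $\Lambda\subseteq\cS$ be
finite and nonempty, and set
\[
q_\Lambda=\max_{i\in\Lambda}q_i,
\qquad
\Delta=\min_{i\ne j\in\Lambda}\|\bp^i(h^*)-\bp^j(h^*)\|_{\mathrm{TV}},
\]
where $\|\mu-\nu\|_{\mathrm{TV}}=\max_{\cA\subseteq\cS}(\mu(\cA)-\nu(\cA))$.
We take $\Delta=1$ if $|\Lambda|=1$. By (ii), $\Delta>0$.

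\begin{theorem}[Error bounds]\label{thm:err}
Assume (i) and (ii), and fix $k$. For all $\pi$, $\Lambda$ and $s>0$,
\begin{equation}\label{eq:gen}
\P^\pi[F_k^*\ne X_\rho]\le
\pi(\cS\setminus\Lambda)+\frac{4q_\Lambda s}{\Delta}
+|\Lambda|\exp\Big(-\frac{\Delta^2}{8}\,|\partial T^k(s)|\Big).
\end{equation}
Suppose also that $q_i\le q^*<\infty$ for all $i$, and let
$f_*=e^{-q^*h^*}$. Then a single estimator $F_k^U$ satisfies, for all
$i\in\cS$ and $s>0$,
\begin{equation}\label{eq:unif}
\P^i[F_k^U\ne i]<
8q^*s+4\exp\Big(-\frac{f_*^4}{128}\,|\partial T^k(s)|\Big).
\end{equation}
\end{theorem}

\noindent These bounds imply both parts of \cite[Theorem~2]{FR18}. There the
term linear in $s$ has $\Delta^{-2}$ in place of the $\Delta^{-1}$
in~\eqref{eq:gen}. The two terms of~\eqref{eq:unif} carry additional factors
$f_*^{-4}$ and $f_*^{-1}$, respectively.

\section{Impossibility of reconstruction}
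\label{sec:imp}

We begin with the \emph{only if} direction of Theorem~\ref{thm:main}.

\begin{prop}[Error bounded away from zero]\label{prop:imp}
If (a) and (b) both fail, there is $\beta>0$ such that, for all large $k$,
every estimator satisfies $\P^\pi[F_k\ne X_\rho]\ge\beta$.
\end{prop}

\begin{proof}
Since (a) fails, there are states $i\ne j$ of positive prior probability and
a state $c\in\cD_i\cap\cD_j$. By nesting, the sets $\partial T^k(s)$
increase with $k$. Since (b) fails, there is therefore an $s>0$ for which
they, and with them the trees $T^k(s)$, are the same for all large $k$.
For such $k$, consider the event
\[
\cE=\{X_z=c\ \text{ for all } z\in\partial T^k(s)\}.
\]
It occurs whenever every non-root vertex of $T^k(s)$ is in state $c$, which
by~\eqref{eq:facts} has positive probability under both $\P^i$ and $\P^j$.
So $\beta=\min\{\pi(i)\P^i[\cE],\,\pi(j)\P^j[\cE]\}$ is positive, and it
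does not depend on $k$. By (M), the leaf states have the same conditional
law given $\cE$ under $\P^i$ and $\P^j$. Hence
\[
\P^\pi[F_k\ne X_\rho]
\ge\beta\,\big(\P^i[F_k\ne i\mid\cE]+\P^j[F_k\ne j\mid\cE]\big)
\ge\beta,
\]
the last step because $F_k$ cannot equal both $i$ and $j$.
\end{proof}

\section{Consistent root reconstruction}
\label{sec:con}

We turn to the \emph{if} direction. The state of any leaf lies almost surely
in $\cD_{X_\rho}$, so under (a) a single leaf reveals the root state. It
remains to treat (b).

\begin{prop}[Consistency under the big bang condition]\label{prop:con}
If (b) holds, then $\P^\pi[F_k^*\ne X_\rho]\to0$.
\end{prop}

\subsection{Sampling below a truncation}
\label{sec:sample}

Take distinct points $z_1,\dots,z_m\in\partial T^k(s)$. For each $a$, choose
a leaf $x_a$ of $T^k$ at or below $z_a$, and let $t_a\le h^*$ be the
distance between them. Starting from the observed state $X_{x_a}$, simulate
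the chain for a further time $h^*-t_a$, independently for each $a$. Call the
result $Y_a$, and put $Y=(Y_1,\dots,Y_m)$.

\begin{lemma}[Properties of the sample]\label{lem:sample}
\leavevmode
\begin{enumerate}
\item Given the states on $T^k(s)$, the $Y_a$ are independent, and $Y_a$ has
law $\bp^{X_{z_a}}(h^*)$.
\item $\P^i[X_{z_a}\ne i]\le q_is$ for all $i$ and $a$.
\item $\P^\pi[F_k^*\ne X_\rho]\le\P^\pi[g(Y)\ne X_\rho]$ for every
$g:\cS^m\to\cS$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 is (M), since the chain runs for total time $h^*$ from $z_a$ to
$Y_a$. Part 2 follows from~\eqref{eq:facts} and $\ell_{z_a}\le s$. For
part 3, condition on the leaf states. Then $g(Y)$ is independent of
$X_\rho$, so its probability of being correct is a weighted average of
posterior probabilities. The estimator $F_k^*$ achieves the largest of them.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:con}}

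\begin{proof}
Fix $\epsilon>0$ and a finite nonempty $\Lambda\subseteq\cS$ with
$\pi(\cS\setminus\Lambda)\le\epsilon$.

\emph{First choose $m$.} By (ii), there is a finite set $W\subseteq\cS$ such
that the vectors $(p_{iw}(h^*))_{w\in W}$, $i\in\Lambda$, are distinct.
Given a sample in $\cS^m$, let $g$ return an $i\in\Lambda$ whose vector is
nearest to the sample frequencies of the states in $W$. By the weak law of
large numbers, we can fix $m$ so that, for every $i\in\Lambda$, the rule $g$
applied to $m$ independent draws from $\bp^i(h^*)$ returns $i$ with
probability at least $1-\epsilon$.

\emph{Then choose $s$.} Take $s>0$ with $mq_is\le\epsilon$ for all
$i\in\Lambda$. By (b), for all large $k$ the set $\partial T^k(s)$ contains
$m$ distinct points $z_1,\dots,z_m$. Form the sample $Y$, and apply the
three parts of Lemma~\ref{lem:sample} as follows. Under $\P^i$ with
$i\in\Lambda$, the event
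\[
X_{z_1}=\dots=X_{z_m}=i
\]
fails with probability at most $mq_is\le\epsilon$. Conditionally on it, $Y$
consists of $m$ independent draws from $\bp^i(h^*)$. Thus
$\P^i[g(Y)\ne i]\le2\epsilon$, and for all large $k$,
\[
\P^\pi[F_k^*\ne X_\rho]\le\P^\pi[g(Y)\ne X_\rho]\le3\epsilon .
\]
Since $F_k^*$ does not depend on $\epsilon$, the proposition follows.
\end{proof}

\noindent This completes the proof of Theorem~\ref{thm:main}.

\section{Error bounds}
\label{sec:err}

To prove Theorem~\ref{thm:err}, we use all $m=|\partial T^k(s)|$ points of
the truncation in the construction of Section~\ref{sec:sample}, and ask only
that most of them be in the root state. Let $B$ be the fraction of the $z_a$
with $X_{z_a}\ne X_\rho$. By Lemma~\ref{lem:sample} and Markov's inequality,
\begin{equation}\label{eq:B}
\P^i[B>r]\le q_is/r,\qquad r>0.
\end{equation}

We use two concentration inequalities for the average $\bar\xi$ of
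independent random variables $\xi_1,\dots,\xi_m$. If they take values in
$[0,1]$, Hoeffding's inequality~\cite{Hoe63} gives
\begin{equation}\label{eq:hoef}
\P[\bar\xi\le\E\bar\xi-r]\le e^{-2mr^2}.
\end{equation}
If they are centered, take values in a separable Hilbert space and have norm
at most $b$, then Pinelis's inequality~\cite[Theorem~3.5]{Pin94} gives
\begin{equation}\label{eq:pin}
\P[\|\bar\xi\|\ge r]\le2e^{-mr^2/(2b^2)}.
\end{equation}

\subsection{General chains}

As in~\cite{FR18}, we compare candidate root states in pairs.

\begin{proof}[Proof of~\eqref{eq:gen}]
Write $\bp^i=\bp^i(h^*)$. For distinct $i,j\in\Lambda$, choose sets
$\cA_{ij}$ with $\bp^i(\cA_{ij})-\bp^j(\cA_{ij})\ge\Delta$ and
$\cA_{ji}=\cS\setminus\cA_{ij}$. Let $\nu$ be the empirical distribution of
$Y$, and say that $i$ \emph{beats} $j$ if
\[
\nu(\cA_{ij})>\bp^i(\cA_{ij})-\Delta/2 .
\]
Two states cannot beat each other, since adding the two inequalities would
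give $1>1$. Let $g(Y)$ be the state that beats all others in $\Lambda$ if
there is one, and an arbitrary state otherwise.

Work under $\P^i$ with $i\in\Lambda$, and condition on the states on
$T^k(s)$. By Lemma~\ref{lem:sample}, $\nu(\cA_{ij})$ is an average of $m$
independent indicators, and its mean is at least
$(1-B)\,\bp^i(\cA_{ij})\ge\bp^i(\cA_{ij})-B$. If $B\le\Delta/4$,
then by~\eqref{eq:hoef} the probability that $i$ fails to beat $j$ is at
most $e^{-m\Delta^2/8}$. A union bound over $j$ and~\eqref{eq:B} give
\[
\P^i[g(Y)\ne i]\le 4q_is/\Delta+|\Lambda|\,e^{-m\Delta^2/8}.
\]
Now average over the root state and apply part 3 of Lemma~\ref{lem:sample}.
\end{proof}

\subsection{Uniform chains}

When the rates are bounded, $Q$ acts on row vectors in $\ell^1(\cS)$ with
norm at most $2q^*$, and $\mathbf{P}_t=e^{tQ}$~\cite{And91}. The inverse
$e^{-tQ}$ thus has norm at most $f_*^{-2}$ for $0\le t\le h^*$. Fan and Roch
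use this inverse to verify~(ii). We use it to build an unbiased linear
estimator, in the spirit of~\cite{MP03,VNN23}. No simulation is involved.

\begin{proof}[Proof of~\eqref{eq:unif}]
Fix $s>0$, let $\delta_j$ be the unit row vector at $j$, and set
\[
V_a=\delta_{X_{x_a}}e^{-t_aQ},\qquad
V=\frac1m\sum_{a=1}^mV_a,\qquad
\mu=\frac1m\sum_{a=1}^m\delta_{X_{z_a}}.
\]
Let $G_s$ return the state $j$ with $V(j)>1/2$ if there is exactly one, and
a fixed state otherwise.

Condition on the states on $T^k(s)$. By (M), the $V_a$ are independent, with
means $\delta_{X_{z_a}}e^{t_aQ}e^{-t_aQ}=\delta_{X_{z_a}}$. Also
$\|V_a-\delta_{X_{z_a}}\|_2\le\|V_a\|_1+1\le2f_*^{-2}$. By~\eqref{eq:pin} in
$\ell^2(\cS)$, we have $\|V-\mu\|_2<1/4$ except with probability
$2e^{-mf_*^4/128}$.

Let $i$ be the root state. If $B\le1/4$, then $\mu(i)\ge3/4$ and
$\mu(j)\le1/4$ for all $j\ne i$. If also $\|V-\mu\|_2<1/4$, it follows that
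$G_s=i$. Hence, by~\eqref{eq:B},
\[
\P^i[G_s\ne i]\le\psi(s):=
4q^*s+2\exp\Big(-\frac{f_*^4}{128}\,|\partial T^k(s)|\Big)
\qquad\text{for all } i .
\]
Finally, $\inf_s\psi(s)>0$ because $|\partial T^k(s)|\le|\partial T^k|$.
Choose $s_0$ with $\psi(s_0)<2\inf_s\psi(s)$ and take $F_k^U=G_{s_0}$.
\end{proof}

\end{document}
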